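# One inequality behind the quenched limit theorems for random expanding and Anosov maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragičević and Hafouta proved quenched large and moderate deviations, concentration, central and local limit theorems, Berry–Esseen bounds, an Edgeworth expansion and sharp large deviations for random expanding maps, and most of these for random Anosov maps. We give a short proof of all of them in both settings. A one-line inequality shows that the moment generating function has no zeros in a fixed complex ball and is comparable there to the norm of the twisted cocycle. The rest is classical analysis of scalar functions.

## 1. Introduction

We reprove the limit theorems of Dragičević and Hafouta [DH, §§4–5], which extend the scalar results of Dragičević, Froyland, González-Tokman and Vaienti [DFGV1, DFGV2].

**Known proofs.** The existing proofs first build a perturbation theory for the twisted transfer operators.

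- [DH] and [DFGV1, DFGV2] use the multiplicative ergodic theorem for the twisted cocycle and its adjoint, quasi-compactness, and the implicit function theorem in a Banach space of random functions. They compute the covariance by differentiating the implicit solution. For concentration, [DH] uses a separate martingale argument.
- Hafouta and Kifer [HK] and Demers and Liverani [DL] use contraction of projective metrics on complex cones, following Rugh and Dubois.
- The simplest route I know to results of this strength is the sequential perturbation theorem of Dolgopyat and Hafouta [DoH, Theorem D.2]. It avoids the multiplicative ergodic theorem. It still uses the Banach-space implicit function theorem to construct analytic families of eigenvalues, eigenvectors and dual eigenvectors, and then proves exponential convergence to them.

Auer [A] obtains the central limit theorem from mixing of all orders under weaker assumptions, but not the finer results treated here.

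**What is new.** The contribution is the proof. Let $V(u)$ be the modulus of the mass of $u$ minus an adapted norm of its mass-zero part. The triangle inequality gives
$$V(L_\omega^z u)\ge\gamma\,V(u)$$
for every vector $u$, every small complex twist $z$, and every $\gamma$ in an interval. Applying this to two vectors replaces the whole perturbation theory (Section 3).

The proof uses no Oseledets splitting, adjoint cocycle, Lasota–Yorke inequality, Banach-space implicit function theorem, projective metric or martingale. It needs no twisted eigenvalue or eigenvector either. Some formulas in [DH] are written in terms of eigenvalues, and Section 5 recovers those formulas from the same inequality.

The argument also gives the concentration inequality for Anosov maps, which was left open in [DH, §5].

**Credit.** Adapted norms are classical, and were used for transfer operator cocycles in [DS]. Describing an invariant cone by an indefinite Lyapunov function goes back to Lewowicz [L]. Ruelle [R] used invariant cones to prove analyticity of Lyapunov exponents. Deducing limit laws from a zero-free region is also classical; see [Bry, CS]. Section 4 follows these and the textbook arguments in [Bre, DZ, F].

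## 2. Setting and statement

Let $\sigma$ be an invertible ergodic measure-preserving map of a probability space $(\Omega,\mathbb P)$. Let $T_\omega:X\to X$ and $g_\omega:X\to\mathbb R^d$ be jointly measurable, with $g$ bounded. Put
$$T_\omega^n=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega,\qquad S_n=\sum_{j<n}g_{\sigma^j\omega}\circ T_\omega^j .$$
There are two settings in [DH].

**Expanding.** The maps are nonsingular for a probability measure $\nu$ and form an admissible cocycle on $\mathcal B=BV\subset L^1(\nu)$, with norm $\|u\|_1+\operatorname{var}u$. The components $g^i_\omega$ have uniformly bounded variation. We write $u(\varphi)=\int u\varphi\,d\nu$ for bounded $\varphi$.

**Anosov.** The maps lie in a small $C^{\ell+1}$ neighbourhood of a transitive Anosov diffeomorphism, where $\ell>2$, and $g_\omega$ is uniformly bounded in $C^\ell$. Here $\mathcal B$ is the space $\mathcal B^{1,1}$ of [GL], whose elements act on $C^1$ functions $\varphi$, and $\nu$ is normalized volume.

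In both cases $\nu$, identified with the density $1$, belongs to $\mathcal B$, and the mass $m(u)=u(1)$ is a bounded functional. Multiplication and the transfer operator are given by
$$(fu)(\varphi)=u(f\varphi),\qquad (L_\omega u)(\varphi)=u(\varphi\circ T_\omega).$$
Write $L_\omega^n=L_{\sigma^{n-1}\omega}\cdots L_\omega$. We use only the following bounds, with constants $K<\infty$ and $0<\rho<1$:
$$\|L_\omega\|\le K,\qquad \|g^i_\omega u\|\le K\|u\|,\qquad \|L_\omega^nu\|\le K\rho^n\|u\|\ \text{ if }m(u)=0. \tag{H}$$

These bounds are part of the setup of [DH]. In the expanding case the first and third are the admissibility assumptions (C2) and (C4). The second follows from the axioms $\|u\|_\infty\le C\|u\|$ and $\operatorname{var}(fu)\le\|f\|_\infty\operatorname{var}u+\|u\|_\infty\operatorname{var}f$. In the Anosov case the neighbourhood is chosen so that the first and third hold [DFGV2, §3]. The second is the bound $\|fu\|\le C\|f\|_{C^2}\|u\|$, which is Leibniz's rule applied in the definition of the norm. After discarding an invariant null set, all standing assumptions hold for every $\omega$.

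**The equivariant measures.** Consecutive terms of the sequence $L^k_{\sigma^{-k}\omega}\nu$ differ by $L^k_{\sigma^{-k}\omega}(L_{\sigma^{-k-1}\omega}\nu-\nu)$, which is $O(\rho^k)$ by (H). So the sequence converges to some $v_\omega\in\mathcal B$, with
$$L_\omega v_\omega=v_{\sigma\omega},\qquad m(v_\omega)=1,\qquad \sup_\omega\|v_\omega\|<\infty .$$
The limit is nonnegative, so it is a probability measure $\mu_\omega$, depending measurably on $\omega$. This is the equivariant family of [DH]. As there, we assume $\int g_\omega\,d\mu_\omega=0$.

**Twisting.** For $z\in\mathbb C^d$ let $L_\omega^zu=L_\omega(e^{z\cdot g_\omega}u)$, with compositions $L_\omega^{z,n}$. The exponential series and the definition of $L_\omega$ give
$$\|L_\omega^z-L_\omega\|\le K\big(e^{\sqrt d\,K|z|}-1\big),\qquad M_{\omega,n}(z):=\int e^{z\cdot S_n}d\mu_\omega=m(L_\omega^{z,n}v_\omega). \tag{1}$$
The function $M_n=M_{\omega,n}$ is entire because $S_n$ is bounded.

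As in [DH], the last three results below need a non-lattice hypothesis. For real $\theta$ and compact $J\subset\mathbb R^d\setminus\{0\}$, put
$$\Delta_n(\theta,J)=n^{d/2}\int_J\frac{|M_n(\theta+it)|}{M_n(\theta)}\,dt .$$
Let $\Phi$ be the standard normal distribution function.

**Theorem.** *There are nonrandom $r,c>0$ and a nonrandom analytic function $\Lambda$ on $\{|t|<r\}$ such that the following hold for almost every $\omega$.*

1. **Exponent and covariance.** *For real $|t|<r$, both $\frac1n\log\|L_\omega^{t,n}\|$ and $\frac1n\log M_n(t)$ tend to $\Lambda(t)$. Also $\nabla\Lambda(0)=0$, and*
$$\Sigma^2:=D^2\Lambda(0)=\lim_n\tfrac1n\operatorname{Cov}_{\mu_\omega}(S_n)=\sum_{k\in\mathbb Z}\Gamma_k,$$
*where $\Gamma_k=\Gamma_{-k}^\top=\iint g_\omega\,(g_{\sigma^k\omega}\circ T_\omega^k)^\top d\mu_\omega\,d\mathbb P$ for $k\ge0$.*

2. **Concentration.** *$\mu_\omega(|S_n|\ge xn)\le 2d\,e^{-cx^2n}$ for all $x>0$ and $n\ge1$.*

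3. **Central limit theorem.** *Under $\mu_\omega$, $S_n/\sqrt n$ converges in law to $\mathcal N(0,\Sigma^2)$.*

4. **Moderate deviations.** *If $a_n/\sqrt n\to\infty$ and $a_n/n\to0$, then $\frac n{a_n^2}\log M_n(a_nt/n)\to\frac12t^\top\Sigma^2t$ for all $t\in\mathbb R^d$. If $\Sigma^2$ is positive definite, $S_n/a_n$ satisfies the large deviation principle with speed $a_n^2/n$ and rate $\frac12x^\top\Sigma^{-2}x$.*

*In the remaining parts assume that $\Sigma^2$ is positive definite.*

5. **Large deviations.** *Fix in advance a closed ball $B\subset\mathbb R^d$ about $0$ on which the almost sure Lyapunov exponent $\Lambda(t)$ exists and is continuous; any radius below $r$ will do. Put $\Lambda^*(x)=\sup_{t\in B}(t\cdot x-\Lambda(t))$. For closed $A\subset\mathbb R^d$,*
$$\limsup_n\tfrac1n\log\mu_\omega(S_n/n\in A)\le-\inf_A\Lambda^*.$$
*There is a nonrandom closed ball $B_0$ about $0$ such that, for open $A\subset B_0$,*
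$$\liminf_n\tfrac1n\log\mu_\omega(S_n/n\in A)\ge-\inf_A\Lambda^*.$$

6. **Berry–Esseen bound.** *Let $d=1$, $s_n^2=\int S_n^2\,d\mu_\omega$ and $F_n(x)=\mu_\omega(S_n\le xs_n)$. Then $\sup|F_n-\Phi|=O_\omega(n^{-1/2})$.*

7. **Edgeworth expansion.** *If $d=1$ and $\Delta_n(0,J)\to0$ for every $J$, then $\sup|F_n-G_n|=o(n^{-1/2})$, where*
$$G_n(x)=\Phi(x)+b_n(1-x^2)\Phi'(x),\qquad b_n=\frac1{6s_n^3}\int S_n^3\,d\mu_\omega .$$

8. **Local limit theorem.** *If $\Delta_n(0,J)\to0$ for every $J$, then for every bounded Borel set $A\subset\mathbb R^d$ with Lebesgue-null boundary,*
$$\sup_{y\in\mathbb R^d}\Big|\sqrt{\det\Sigma^2}\;n^{d/2}\mu_\omega(y+S_n\in A)-(2\pi)^{-d/2}e^{-y^\top\Sigma^{-2}y/(2n)}|A|\Big|\to0 .$$

9. **Sharp large deviations.** *Let $d=1$, and let $\theta_*\in(0,r)$ be so small that $\Lambda''>0$ on $[0,\theta_*]$. Suppose that $\sup_{0\le\theta\le\theta_*}\Delta_n(\theta,J)\to0$ for every $J$. Let $a=\Lambda'(\theta)$ with $0<\theta<\theta_*$. Then*
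$$\mu_\omega(S_n\ge an)\sim\frac{M_n(\theta_n)\,e^{-na\theta_n}}{\theta\sqrt{2\pi n\Lambda''(\theta)}}$$
*for any real sequence $\theta_n\to\theta$ with $(\log M_n)'(\theta_n)=an+o(\sqrt n)$.*

Parts 2–9 correspond, in order, to Proposition 4.5, Theorems 4.8, 4.4, 4.2, 4.13(i), 4.13(ii), 4.10 and 4.18 of [DH], together with the Anosov versions in [DH, §5]. Section 5 checks that the hypotheses there imply ours and that our conclusions imply theirs.

## 3. The inequality

Define
$$p_\omega(u)=\sup_{n\ge0}\rho^{-n}\big\|L_\omega^n(u-m(u)v_\omega)\big\|,\qquad N_\omega=|m|+p_\omega,\qquad V_\omega=|m|-p_\omega .$$
Then $p_\omega$ is a seminorm vanishing on $v_\omega$. Directly from the definitions,
$$m(L_\omega u)=m(u),\qquad p_{\sigma\omega}(L_\omega u)\le\rho\,p_\omega(u). \tag{2}$$
By (H), $p_\omega(u)$ lies between $\|u-m(u)v_\omega\|$ and $K\|u-m(u)v_\omega\|$. Hence $N_\omega$ is a norm equivalent to $\|\cdot\|$, uniformly in $\omega$.

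Set
$$\varepsilon=\frac{1-\rho}4,\qquad \alpha=\rho+\varepsilon,\qquad \beta=1-\varepsilon,$$
so that $\alpha<\beta$. By (1) there is a ball $U=\{z\in\mathbb C^d:|z|<r\}$ on which
$$N_{\sigma\omega}\big((L_\omega^z-L_\omega)u\big)\le\varepsilon N_\omega(u)\quad\text{for all }\omega,u. \tag{3}$$
From now on $z\in U$. We drop the subscripts of $p,N,V$: the vector $L_\omega^{z,n}u$ is always measured at $\sigma^n\omega$.

**Lemma 1.** *For all $u\in\mathcal B$, $n\ge0$ and $\gamma\in[\alpha,\beta]$, we have $V(L_\omega^{z,n}u)\ge\gamma^nV(u)$.*

*Proof.* By the triangle inequality, (3) and (2),
$$V(L_\omega^zu)\ge V(L_\omega u)-\varepsilon N(u)\ge\beta|m(u)|-\alpha p(u)\ge\gamma V(u).$$
Iterate. ∎

We apply the lemma first to $v_\omega$, and then to a vector whose image has mass zero.

**Proposition 2.** *There is a constant $C$ such that, for all $\omega$, $n\ge0$ and $z\in U$,*
$$|M_n(z)|\ge\beta^n,\qquad \Big|\frac{M_{n+1}(z)}{M_n(z)}-1\Big|\le\frac12, \tag{4}$$
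$$C^{-1}|M_n(z)|\le\|L_\omega^{z,n}\|\le C|M_n(z)|. \tag{5}$$

*Proof.* Since $V(v_\omega)=1$, Lemma 1 gives $|M_n|-p(L_\omega^{z,n}v_\omega)\ge\beta^n$. So $|M_n|\ge\beta^n$, and the vector
$$w_{\omega,n}=L_\omega^{z,n}v_\omega/M_n$$
has mass $1$ and satisfies $N(w_{\omega,n})\le2$. By (3),
$$|M_{n+1}/M_n-1|=\big|m\big((L^z_{\sigma^n\omega}-L_{\sigma^n\omega})w_{\omega,n}\big)\big|\le2\varepsilon\le\tfrac12 .$$

Given $u$, put $\xi=m(L_\omega^{z,n}u)/M_n$ and $f=u-\xi v_\omega$. Then $p(f)=p(u)$. The vector $L_\omega^{z,n}f$ has mass zero, so $N=-V$ on it. Lemma 1 with $\gamma=\alpha$ therefore reads
$$N\big(L_\omega^{z,n}u-m(L_\omega^{z,n}u)\,w_{\omega,n}\big)\le\alpha^n\big(p(u)-|m(u)-\xi|\big). \tag{6}$$
The left side is nonnegative, so $|\xi|\le N(u)$. Consequently
$$N(L_\omega^{z,n}u)\le2|\xi||M_n|+\alpha^nN(u)\le3|M_n|N(u).$$
This is the upper bound in (5). The lower bound follows from (1). ∎

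**Corollary 3.** *On $U$ we have $M_n=e^{n\kappa_n}$, where $\kappa_n$ is holomorphic, real at real points, and $|\kappa_n|\le1$. There is a nonrandom holomorphic $\Lambda$ on $U$ such that, for almost every $\omega$, $\kappa_n\to\Lambda$ locally uniformly, together with all derivatives.*

*Proof.* By (4) we may take $\kappa_n=\frac1n\sum_{j<n}\operatorname{Log}(M_{j+1}/M_j)$, with the principal logarithm.

For real $t\in U$, (5) gives
$$M_{\omega,n+k}(t)\le C^3M_{\omega,n}(t)\,M_{\sigma^n\omega,k}(t).$$
Apply Kingman's subadditive ergodic theorem to $\log(C^3M_{\omega,n}(t))$. Almost surely, $\kappa_n(t)$ has a nonrandom limit at every $t\in U\cap\mathbb Q^d$.

By Montel's theorem, every subsequence of $(\kappa_n)$ has a locally uniformly convergent subsequence. A holomorphic function on $U$ is determined by its values on $U\cap\mathbb Q^d$, so all these limits coincide and are nonrandom. Cauchy's formula gives convergence of the derivatives. ∎

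## 4. Proof of the theorem

Fix $\omega$ as in Corollary 3. By Cauchy's estimates, each derivative of $\kappa_n$ is bounded on compact subsets of $U$, uniformly in $n$ and $\omega$. Since $S_n$ is centred, $\kappa_n(0)=0$ and $\nabla\kappa_n(0)=0$. Thus, for $|z|\le r/2$,
$$\kappa_n(z)=\tfrac12z^\top D^2\kappa_n(0)z+O(|z|^3),\qquad D^2\kappa_n(0)=\tfrac1n\operatorname{Cov}_{\mu_\omega}(S_n)\to\Sigma^2. \tag{7}$$
For real $\theta\in U$, define the tilted probability measure
$$dP_{n,\theta}=e^{\theta\cdot S_n}d\mu_\omega/M_n(\theta).$$
Under it, $S_n$ has mean $n\nabla\kappa_n(\theta)$ and covariance $nD^2\kappa_n(\theta)$.

### Part 1

Everything except the series follows from (5), Corollary 3 and (7). Integrate the limit in (7) over $\omega$. Bounded convergence and equivariance give
$$\Sigma^2=\lim_n\sum_{|k|<n}(1-|k|/n)\Gamma_k .$$
For $k\ge0$, the entries of $\Gamma_k$ are averages of $m\big(g^j_{\sigma^k\omega}L_\omega^k(g^i_\omega v_\omega)\big)$. These are $O(\rho^k)$ by (H), because $m(g_\omega^iv_\omega)=0$. So the limit is $\sum_k\Gamma_k$.

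### Part 2

For real $|t|\le r/2$, (7) gives $\log M_n(t)\le Cn|t|^2$ with a nonrandom $C$. After enlarging $C$, the same holds for $|t|>r/2$, since $\log M_n(t)\le n\|g\|_\infty|t|$. The exponential Markov inequality gives
$$\mu_\omega(\pm S_n^i\ge y)\le e^{-y^2/(4Cn)}\qquad(y>0).$$
Take $y=xn/\sqrt d$ and sum over signs and coordinates.

### Parts 3 and 4

By (7),
$$n\kappa_n(it/\sqrt n)\to-\tfrac12t^\top\Sigma^2t,\qquad (n/a_n)^2\kappa_n(a_nt/n)\to\tfrac12t^\top\Sigma^2t .$$
Lévy's continuity theorem gives part 3. Part 4 follows from the Gärtner–Ellis theorem [DZ, Theorem 2.3.6]: if the scaled logarithmic moment generating functions converge on $\mathbb R^d$ to a finite differentiable function, then the large deviation principle holds, with its Legendre transform as rate.

### Part 5

Let $\eta>0$. By continuity of $\Lambda$, there is a finite set $B'\subset B\cap\mathbb Q^d$ such that
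$$\max_{t\in B'}(t\cdot x-\Lambda(t))\ge\Lambda^*(x)-\eta\quad\text{for }|x|\le\|g\|_\infty .$$
Since $|S_n/n|\le\|g\|_\infty$, Markov's inequality gives
$$\mu_\omega(S_n/n\in A)\le e^{-n(\inf_A\Lambda^*-\eta)}\sum_{t\in B'}M_n(t)e^{-n\Lambda(t)} .$$
Almost surely, $M_n(t)\le C\|L_\omega^{t,n}\|=e^{n\Lambda(t)+o(n)}$ for all rational $t\in B$. This proves the upper bound.

Since $D^2\Lambda(0)$ is invertible, $\nabla\Lambda(B\cap U)$ contains a closed ball $B_0$ about $0$. Let $A\subset B_0$ be open, and let $y\in A$. Write $y=\nabla\Lambda(\theta)$ with $\theta\in B\cap U$, and put $\mathcal E_n=\{|S_n/n-y|<\eta\}$. Chebyshev's inequality gives $P_{n,\theta}(\mathcal E_n)\to1$. For small $\eta$,
$$\mu_\omega(S_n/n\in A)\ge\mu_\omega(\mathcal E_n)\ge e^{n(\kappa_n(\theta)-\theta\cdot y-\eta|\theta|)}P_{n,\theta}(\mathcal E_n).$$
Let $n\to\infty$ and then $\eta\to0$, and use $\theta\cdot y-\Lambda(\theta)\le\Lambda^*(y)$.

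### Parts 6 and 7

We have $s_n^2=n\kappa_n''(0)\sim n\Sigma^2$ and $b_n=n\kappa_n'''(0)/(6s_n^3)=O(n^{-1/2})$. For small $\delta>0$, large $n$ and $|t|\le\delta s_n$, Taylor's formula gives
$$M_n(it/s_n)=e^{-t^2/2+\zeta},\qquad \zeta=b_n(it)^3+O(t^4/n),\qquad |\zeta|\le C|t|^3/s_n\le t^2/4 .$$
Put $\gamma_n(t)=\int e^{itx}G_n'(x)\,dx=e^{-t^2/2}(1+b_n(it)^3)$. Since $|e^\zeta-1-\zeta|\le|\zeta|^2e^{|\zeta|}$,
$$|M_n(it/s_n)-\gamma_n(t)|\le Cn^{-1}(t^4+t^6)e^{-t^2/4}\qquad(|t|\le\delta s_n). \tag{8}$$
Esseen's smoothing inequality [F, §XVI.3, Lemma 2] says that, for every $\tau>0$,
$$\sup|F_n-G_n|\le\frac1\pi\int_{-\tau}^{\tau}\frac{|M_n(it/s_n)-\gamma_n(t)|}{|t|}\,dt+\frac{24\sup|G_n'|}{\pi\tau}.$$
By (8), the range $|t|\le\delta s_n$ contributes $O(1/n)$. Taking $\tau=\delta s_n$ proves part 6, since $\sup|G_n-\Phi|=O(n^{-1/2})$.

For part 7 take $\tau=Rs_n$, with $R>\delta$ fixed, and put $J=\{\delta\le|t|\le R\}$. The additional range contributes at most $\delta^{-1}n^{-1/2}\Delta_n(0,J)$ plus an exponentially small term from $\gamma_n$. Hence
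$$\limsup_n\sqrt n\,\sup|F_n-G_n|\le C/R .$$
Let $R\to\infty$.

### Parts 8 and 9

Both follow from one local limit lemma.

**Lemma 4.** *Let $\theta_n\to\theta$ be real points of $U$. Suppose that $Q=D^2\Lambda(\theta)$ is positive definite and that $\Delta_n(\theta_n,J)\to0$ for every $J$. Let $E_n$ denote expectation under $P_{n,\theta_n}$, let $Y_n=S_n-n\nabla\kappa_n(\theta_n)$, and let $q$ be the density of $\mathcal N(0,Q)$. Then*
$$\sup_y\Big|n^{d/2}E_nh(y+Y_n)-q(y/\sqrt n)\int h\Big|\to0 \tag{9}$$
*if $h$ is the indicator of a bounded Borel set with null boundary, or if $d=1$ and $h(x)=h_b(x):=e^{-bx}\mathbf 1_{x\ge0}$ with $b>0$.*

*Proof.* Let $\psi_n(t)=E_ne^{it\cdot Y_n}$, so that $|\psi_n(t)|=|M_n(\theta_n+it)|/M_n(\theta_n)$. For small $t$, Taylor's formula gives
$$\psi_n(t)=\exp\big(-\tfrac n2t^\top D^2\kappa_n(\theta_n)t+O(n|t|^3)\big).$$
Thus $\psi_n(t/\sqrt n)\to e^{-t^\top Qt/2}$. Also, there are $\delta,c'>0$ such that $|\psi_n(t)|\le e^{-c'n|t|^2}$ for $|t|\le\delta$ and large $n$.

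Call $h$ *band-limited* if it is continuous and integrable and $\hat h(t)=\int h(x)e^{-it\cdot x}dx$ has compact support. For such $h$, Fourier inversion gives
$$n^{d/2}E_nh(y+Y_n)=(2\pi)^{-d}\int e^{it\cdot y/\sqrt n}\,\hat h(t/\sqrt n)\,\psi_n(t/\sqrt n)\,dt .$$
The function $\hat h(t/\sqrt n)\psi_n(t/\sqrt n)$ tends to $\hat h(0)e^{-t^\top Qt/2}$ in $L^1$. Indeed, dominated convergence applies on $|t|\le\delta\sqrt n$. On the complement its $L^1$ norm is at most $\|\hat h\|_\infty\Delta_n(\theta_n,J)$, where $J=\operatorname{supp}\hat h\cap\{|t|\ge\delta\}$. This proves (9) for band-limited $h$.

Since $E_n$ is positive and $q$ is bounded, (9) extends by bracketing. That is, it holds for $h$ if $h^-\le h\le h^+$ for functions $h^\pm$ satisfying (9) with $\int(h^+-h^-)$ arbitrarily small.

Take a nonzero band-limited Schwartz function $\chi\ge0$, and put $W=\chi*(1+|x|)^{-d-1}$. Then $W$ is band-limited and bounded below by a positive multiple of $(1+|x|)^{-d-1}$. If $f$ is real, continuous and exponentially decaying, then $f/W$ vanishes at infinity. So for any $\eta>0$ it is uniformly within $\eta$ of a real band-limited Schwartz function $f_1$. The band-limited functions $(f_1\pm\eta)W$ bracket $f$, and their integrals differ by $2\eta\int W$. Hence (9) holds for $f$. Finally, both kinds of $h$ in the statement can be bracketed by such functions $f$. ∎

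Part 8 is the case $\theta_n=0$.

For part 9, put $y_n=n\kappa_n'(\theta_n)-na=o(\sqrt n)$. By the definition of the tilted measure,
$$\mu_\omega(S_n\ge an)=M_n(\theta_n)e^{-na\theta_n}\,E_nh_{\theta_n}(y_n+Y_n).$$
For $0<\eta<\theta$ and large $n$, we have $h_{\theta+\eta}\le h_{\theta_n}\le h_{\theta-\eta}$. Apply Lemma 4 and let $\eta\to0$. This gives
$$\sqrt n\,E_nh_{\theta_n}(y_n+Y_n)\to\frac{q(0)}\theta=\frac1{\theta\sqrt{2\pi\Lambda''(\theta)}} .$$
The theorem is proved. ∎

## 5. Recovering the exact statements of [DH]

### Hypotheses

The local limit theorem in [DH] assumes that $\|L_\omega^{it,n}\|$ decays exponentially, uniformly on each $J$. By (1), this implies $\Delta_n(0,J)\to0$. The class of target sets is not specified there. We use the usual one, which includes all boxes and balls.

The sharp large deviation theorem in [DH] assumes that $\|L_\omega^{\theta+it,n}\|/\|L_\omega^{\theta,n}\|$ decays exponentially, uniformly for $t\in J$ and small $\theta$. By (1) and (5), this implies the hypothesis of part 9 for all small $\theta_*$.

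The Edgeworth hypothesis is printed in [DH] as $\sqrt n\,\big|\int_JM_n(it/\sqrt n)\,dt\big|\to0$. This is a misprint: on an interval $J$, the central limit theorem makes the integral converge to a positive number. The condition used in the proof there is $\Delta_n(0,J)\to0$, which is ours.

### Eigenvalues

The conclusions of parts 6, 7 and 9 also appear in [DH] in terms of twisted eigenvalues. To translate them we use (6) once more.

**Proposition 5.** *For $z\in U$ there are vectors $v_\omega^z$ of mass $1$ and holomorphic functions $\lambda_\omega^z$ such that*
$$L_\omega^zv_\omega^z=\lambda_\omega^zv_{\sigma\omega}^z,\qquad |\lambda_\omega^z-1|\le\tfrac12 .$$
*Put $\Pi_n(z)=\sum_{j<n}\operatorname{Log}\lambda^z_{\sigma^j\omega}$. Then $n\kappa_n-\Pi_n$ is bounded by a nonrandom constant and converges uniformly on $U$.*

*Proof.* Let $x_{\omega,k}=w_{\sigma^{-k}\omega,k}$. Apply (6) at $\sigma^{-k}\omega$, with $n=k$ and $u=L^z_{\sigma^{-k-1}\omega}v_{\sigma^{-k-1}\omega}$. By (3), $p(u)\le\varepsilon$. By (4), the mass of $L^{z,k}_{\sigma^{-k}\omega}u$ has modulus at least $\beta^{k+1}$. Dividing by this mass gives
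$$N(x_{\omega,k+1}-x_{\omega,k})\le(\alpha/\beta)^k .$$
Define $v_\omega^z=\lim_kx_{\omega,k}$ and $\lambda_\omega^z=m(L_\omega^zv_\omega^z)$. The eigenvector equation is the limit of the identity $L_\omega^zx_{\omega,k}=m(L_\omega^zx_{\omega,k})\,x_{\sigma\omega,k+1}$. Moreover, uniformly in $\omega$ and $z$,
$$\frac{M_{\sigma^{-k}\omega,k+1}(z)}{M_{\sigma^{-k}\omega,k}(z)}=m(L_\omega^zx_{\omega,k})=\lambda_\omega^z+O\big((\alpha/\beta)^k\big).$$
So $\lambda_\omega^z$ is holomorphic, real for real $z$, and within $\frac12$ of $1$. Replace $\omega$ by $\sigma^k\omega$, take logarithms and sum over $k$. ∎

In particular, $M_ne^{-\Pi_n}$ converges uniformly on $U$ to a nowhere vanishing function $\phi_\omega(z)$. Also $\|L_\omega^{z,n}\|\asymp|e^{\Pi_n(z)}|$ by (5). This last relation is imposed as an extra assumption in [DH].

These are the objects of [DH]. There, for small $z$, the eigenvectors are a family $\tilde v_\omega$ of mass $1$, uniformly close to $v_\omega$, with $L_\omega^z\tilde v_\omega$ proportional to $\tilde v_{\sigma\omega}$. Thus $p(\tilde v_\omega)\le\frac12\le V(\tilde v_\omega)$. Lemma 1 and (6), applied to $u=\tilde v_{\sigma^{-k}\omega}$, give $N(\tilde v_\omega-x_{\omega,k})\le(\alpha/\beta)^k$. Hence $\tilde v_\omega=v_\omega^z$.

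The coefficient written $\phi_\omega^z(v_\omega^0)$ in [DH] is the number $\xi$ for which the orbit of $v_\omega-\xi v_\omega^z$ has exponent smaller than the top one. Applying $e^{-\Pi_n}\,m\circ L_\omega^{z,n}$ to this vector and letting $n\to\infty$ gives $\xi=\phi_\omega(z)$.

### Conclusions

By Proposition 5 and Cauchy's estimates, each derivative of $n\kappa_n-\Pi_n$ is $O(1)$ on compact subsets of $U$. Let $d=1$ and $\Sigma^2>0$.

*Berry–Esseen.* We have $\Pi_n''(0)=s_n^2+O(1)$. Normalizing by $\sqrt{\Pi_n''(0)}$ in place of $s_n$ rescales by $1+O(1/n)$, which changes $\Phi$ by $O(1/n)$. So part 6 also holds with this second normalization of [DH].

*Edgeworth.* The approximant in [DH] is the function vanishing at $-\infty$ whose derivative has Fourier transform
$$e^{-t^2/2}\Big(1+\frac{t^2}2\Big(1-\frac{\Pi_n''(0)}{s_n^2}\Big)+\frac{\Pi_n'''(0)}{6s_n^3}(it)^3\Big).$$
Its coefficients differ from those of $\gamma_n$ by $O(1/n)$. It is therefore uniformly within $O(1/n)$ of $G_n$, and part 7 applies to it.

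*Sharp large deviations.* With $a$ and $\theta$ as in part 9, let
$$I_n(a)=\sup_{0\le t\le\theta_*}\big(ta-\Pi_n(t)/n\big).$$
Since $\Pi_n/n\to\Lambda$ with all derivatives, for large $n$ the supremum is attained at a unique interior point $\theta_n$, and
$$\Pi_n'(\theta_n)=na,\qquad \theta_n\to\theta,\qquad I_n''(a)=\frac n{\Pi_n''(\theta_n)}\to\frac1{\Lambda''(\theta)} .$$
Then $n\kappa_n'(\theta_n)=na+O(1)$, so part 9 applies and gives
$$\mu_\omega(S_n\ge an)\,e^{nI_n(a)}=\frac{\phi_\omega(\theta_n)\sqrt{I_n''(a)}}{\theta_n\sqrt{2\pi n}}\,(1+o(1)).$$
This is [DH, Theorem 4.18].
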